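\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Theorem 1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ResCertify}{\textnormal{\textsc{ResCertify}}}
\newcommand{\SumCertify}{\textnormal{\textsc{SumCertify}}}

\title{Certification of Resolution Refutations with a Single Sum-Check}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czerner, Krauss, Pietsch and Esparza have shown that a resolution refutation
$\Phi$ of a formula $\varphi$ with $n$ variables can be certified by an
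untrusted prover and an untrusted oracle to a verifier whose runtime is linear
in $|\varphi|$. The untrusted parties work for time $\Oh(n\cdot|\Phi|)$, or
$\Oh(|\Phi|)$ if the oracle is known to be multilinear. We give a short,
self-contained proof of this theorem. We express the whole refutation,
including the absence of circular reasoning, as one identity between generating
functions, and check the identity with one run of the textbook sum-check
protocol. All bounds of the theorem are preserved. Over a field $\F$, the error
against a multilinear oracle improves from $\Oh(|\varphi|\cdot n/|\F|)$ to
$\Oh(n/|\F|)$.
\end{abstract}

\section{Introduction}

A SAT-solver can justify the answer ``unsatisfiable'' by producing a resolution
refutation. Refutations may be exponentially longer than the formula, so a user
who hands the formula to a large untrusted machine may be unable even to read
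the justification.

Interactive proofs let this user, the \emph{verifier}, question the machine
instead \cite{LFKN}. For this to be useful, answering must not cost much more
than writing down the refutation. Czerner, Esparza and Krasotin achieved this
for Davis-Putnam refutations \cite{CEK}. Recently, Czerner, Krauss, Pietsch and
Esparza achieved it for all resolution refutations \cite{CKPE}. In their
protocol, \ResCertify, the verifier talks to a \emph{prover} and to a
memoryless \emph{oracle}.

The analysis of \ResCertify{} is long. A refutation is described by three
polynomials subject to six conditions. Each condition is compiled into an
extended arithmetic circuit, and a general protocol for such circuits is
developed. The circuits contain ten blocks of degree reductions, which the
prover evaluates in linear time by means of five different lemmas. The hardest
of them concerns the condition that a clause comes after its antecedents. We
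show that the theorem can be proved without any of this machinery.

\paragraph{Related Work.}
The closest work is \cite{CKPE}. We keep its model, its division into a
multilinearity test and a zero test, and its way of storing a list of clauses
in one multilinear polynomial. We use none of its results.

Writing clauses as products of literals, and resolvents as polynomial
combinations of their antecedents, is standard in algebraic proof complexity
\cite{CEI,ABRW}. So is checking an algebraic refutation at a random point
\cite{GP}. The zero-knowledge protocol of Luo et al.\ \cite{Luo}, refined in
\cite{KKMH}, also justifies each resolution step with two multiplier
polynomials, but its communication grows at least linearly with the refutation.
Ke et al.\ \cite{Ke} and Katz \cite{Katz} obtain succinct certificates for
resolution and for RUP proofs, respectively, with soundness against
computationally bounded provers. These protocols fetch antecedents through a
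memory or lookup argument, which we do not need. Combining a sum-check with a
multilinear oracle goes back to Babai, Fortnow and Lund \cite{BFL}.

Our multilinearity test is a variant of the axis-parallel line tests of
\cite{BFL,FGLSS}. Its analysis follows their pattern of an induction in which a
weak distance bound improves itself. Performing all checks along one path
resembles the query phase of FRI \cite{FRI}.

\paragraph{Our Contribution.}
We reprove the main theorem of \cite{CKPE} by means of a different protocol,
\SumCertify.

\begin{theorem}[informal]\label{thm:main}
A resolution refutation $\Phi$ of a CNF-formula $\varphi$ with $n$ variables
can be certified to a verifier that runs in time $\Oh(|\varphi|+\log|\Phi|)$.
Together, prover and oracle spend time $\Oh(n\cdot|\Phi|)$ on the
multilinearity test and $\Oh(|\Phi|)$ on the zero test.
\end{theorem}

The idea is to give the $j$-th clause the weight $\tau^j$, for an indeterminate
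$\tau$. Passing from an antecedent to a later clause then multiplies the weight
by a \emph{positive} power of $\tau$. The verifier supplies one factor $\tau$
itself, and so no polynomial offered by the oracle can describe a circular
derivation. Nor do we have to check that the oracle encodes clauses, takes
Boolean values, or names two antecedents per clause. Soundness follows by
looking at the lowest power of $\tau$. To keep degrees small, we use one
indeterminate for each bit of $j$ and let the oracle record the carries of an
addition. This encoding is our main contribution.

The proof has three parts:
\begin{itemize}
\item Section~\ref{sec:identity} turns a refutation into the identity, and
  shows that the identity implies unsatisfiability.
\item Section~\ref{sec:tests} describes the two tests. The multilinearity test
  is quoted from the literature in \cite{CKPE}; we prove ours.
\item Section~\ref{sec:prover} bounds the work of prover and oracle, and states
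  and proves the formal version of Theorem~\ref{thm:main}.
\end{itemize}

\section{Preliminaries}

\subsection{Provers and Oracles}

As in \cite{CKPE}, a randomized verifier interacts with a prover, whose answers
may depend on all messages it has received, and with an oracle, which is a
function fixed before the interaction. The prover does not see the queries to
the oracle. The relation of this model to multi-prover proofs is explained in
\cite{FRS}. A protocol has \emph{soundness parameter} $c$ if no prover and
oracle make it accept a satisfiable formula with probability greater than $c$.

Fix a finite field $\F$ with $q$ elements. Let $\F^\times=\F\setminus\{0\}$ and
$\B=\{0,1\}\subseteq\F$. Time is measured on a random-access machine on which
field operations, random field elements, and arithmetic and bitwise operations
on indices have unit cost. The verifier writes its oracle queries into an array
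that is not erased between queries.

\subsection{Multilinear Polynomials}

A polynomial is \emph{multilinear} if it has degree at most $1$ in each
variable. We identify an integer $0\le j<2^s$ with its vector of bits
$(j_0,\dots,j_{s-1})\in\B^s$, where $j=\sum_k j_k2^k$. For a tuple
$Y=(Y_0,\dots,Y_{s-1})$ we write
\[
  Y^j=\prod_{k:\,j_k=1}Y_k
  \qquad\text{and}\qquad
  e_j(Y)=\prod_{k:\,j_k=1}Y_k\prod_{k:\,j_k=0}(1-Y_k).
\]
On $\B^s$, the polynomial $e_j$ is the indicator function of $j$. For
$y\in\F^s$, each of the lists $(y^j)_{j<2^s}$ and $(e_j(y))_{j<2^s}$ can be
computed in time $\Oh(2^s)$, by doubling the list once per coordinate. The
\emph{table} of a polynomial $A(Y)$ is the list $(A(j))_{j<2^s}$.

We need two standard tools.

\begin{fact}[\cite{Schwartz,Zippel}]\label{fact:sz}
Let $S\subseteq\F$ be nonempty. A nonzero polynomial in $N$ variables of total
degree at most $D$ vanishes at a uniformly random point of $S^N$ with
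probability at most $D/|S|$.
\end{fact}

\begin{lemma}[sum-check \cite{LFKN,Thaler}]\label{lem:sumcheck}
Let $A=A_1A_2A_3$, where $A_1,A_2,A_3\in\F[Y]$ are multilinear. There is an
$s$-round protocol whose verifier holds only $v\in\F$ and a private, uniformly
random $r\in\F^s$, runs in time $\Oh(s)$, and either rejects or outputs some
$v'\in\F$, such that:
\begin{enumerate}
\item[(a)] If $v=\sum_{j<2^s}A(j)$, a prover holding the tables of
  $A_1,A_2,A_3$ always achieves $v'=A(r)$, in time $\Oh(2^s)$.
\item[(b)] Otherwise, every prover achieves $v'=A(r)$ with probability at most
  $3s/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
In round $k=0,\dots,s-1$, the verifier asks for
$S_k(U)=\sum_{b\in\B^{s-k-1}}A(r_0,\dots,r_{k-1},U,b)$. It receives a
polynomial $S$ of degree at most $3$, checks $S(0)+S(1)=v$, reveals $r_k$, and
replaces $v$ by $S(r_k)$. The last value of $v$ is the output. If
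$v\ne S_k(0)+S_k(1)$ and the check succeeds, then $S\ne S_k$. So the new $v$
differs from its correct value $S_k(r_k)$, except with probability $3/q$. This
gives (b).

In round $k$, the honest prover holds the tables of the
$A_i(r_0,\dots,r_{k-1},\cdot)$, which have length $2^{s-k}$. Since
$A_i(\dots,U,b)=(1-U)A_i(\dots,0,b)+UA_i(\dots,1,b)$, one pass over them yields
$S_k$, and a second pass yields the next tables. Summing over $k$ gives (a).
\end{proof}

\section{From Resolution Proofs to One Identity}\label{sec:identity}

\subsection{Resolution Steps}\label{sec:steps}

A \emph{clause} is a set of literals over $X=(X_1,\dots,X_n)$ without a
complementary pair. A \emph{CNF-formula} is a list
$\varphi=(C_0,\dots,C_{m-1})$ of nonempty clauses, in which we assume that
every variable occurs. A \emph{resolution refutation} of $\varphi$ extends it
to a list of clauses $\Phi=(C_0,\dots,C_{M-1})$ with $C_{M-1}=\emptyset$. Each
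$i\ge m$ comes with two \emph{antecedents} $j,j'<i$ such that, for some literal
$\ell$,
\[
  \ell\in C_j,\qquad \lnot\ell\in C_{j'},\qquad
  C_i=(C_j\setminus\{\ell\})\cup(C_{j'}\setminus\{\lnot\ell\}).
\]
We write $j\to i$ if $j$ is an antecedent of $i$. The size of $\Phi$ is
$|\Phi|=\sum_i(1+|C_i|)$, and $|\varphi|$ is defined likewise.

We may assume that $M=2^s$ with $1\le s\le 2n$. To achieve this, cut $\Phi$
after its first empty clause, and keep only the first copy of each clause in
$\varphi$ and in $\Phi$, redirecting antecedents to that copy. With radix sort
this takes time $\Oh(|\varphi|)$ and $\Oh(|\Phi|)$, respectively. At most
$3^n\le 2^{2n}$ clauses remain. Now repeat the last step until $M$ is a power
of two, which at most doubles $|\Phi|$.

For a clause $C$, define the multilinear polynomial
\[
  [C]=\prod_{\ell\in C}[\ell],
  \qquad\text{where } [X_k]=1-X_k \text{ and } [\lnot X_k]=X_k .
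\]
It vanishes at every assignment that satisfies $C$, and $[\emptyset]=1$. In the
resolution step above, $C_i$ contains neither $\ell$ nor $\lnot\ell$, and
$C_i\cup C_j=C_i\cup\{\ell\}$. Hence
$[C_i\setminus C_j]\,[C_j]=[C_i]\,[\ell]$, and in the same way
$[C_i\setminus C_{j'}]\,[C_{j'}]=[C_i]\,[\lnot\ell]$. As
$[\ell]+[\lnot\ell]=1$, we obtain
\begin{equation}\label{eq:step}
  [C_i]=\sum_{j:\,j\to i}[C_i\setminus C_j]\,[C_j]
  \qquad\text{for } m\le i<M.
\end{equation}
This holds in $\F[X]$ and not merely on $\B^n$, which is why we need no degree
reductions.

\subsection{Certificates}

To motivate the definition below, multiply \eqref{eq:step} by $\tau^i$, sum
over $i$, and collect the terms that belong to each $[C_j]$:
\[
  \sum_{j<M}\tau^j\,[C_j]
  \Bigl(1-\tau\sum_{i:\,j\to i}[C_i\setminus C_j]\,\tau^{i-j-1}\Bigr)
  =\sum_{j<m}\tau^j\,[C_j].
\]
The degree in $\tau$ can be exponential in $n$, which is too large for
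Fact~\ref{fact:sz}. We therefore replace $\tau^{2^k}$ by a new indeterminate
$T_k$. Let
\[
  T=(T_0,\dots,T_{s-1})
  \qquad\text{and}\qquad
  T^*=\bigl(1,\;T_1/T_0^2,\;\dots,\;T_{s-1}/T_{s-2}^2\bigr).
\]
The entries of $T^*$ will account for carries. For $t\in(\F^\times)^s$, we
define $t^*$ by the same formula.

\begin{definition}\label{def:cert}
Let $m\le 2^s$, and let $Y,Z,W$ be tuples of $s$ variables each. A
\emph{certificate} for $\varphi$ is a pair of multilinear polynomials $P(X,Y)$
and $Q(X,Y,Z,W)$ such that $P(X,2^s-1)=1$ and
\begin{equation}\label{eq:main}
  \sum_{j<2^s}T^j\,P(X,j)\,\bigl(1-T_0\,Q(X,j,T,T^*)\bigr)
  =\sum_{j<m}T^j\,[C_j]
\end{equation}
holds in $\F[X,T_0^{\pm1},\dots,T_{s-1}^{\pm1}]$.
\end{definition}

\begin{lemma}\label{lem:sound}
A satisfiable formula has no certificate.
\end{lemma}

\begin{proof}
Suppose that $\alpha\in\B^n$ satisfies $\varphi$ and that $(P,Q)$ is a
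certificate. Substitute $X=\alpha$ and $T_k=\tau^{2^k}$ in \eqref{eq:main}. The
right side vanishes, $T^j$ becomes $\tau^j$, and $T^*$ becomes $(1,\dots,1)$.
So there are polynomials $Q_j\in\F[\tau]$ with
\[
  \sum_{j<2^s}P(\alpha,j)\,\tau^j\,\bigl(1-\tau\,Q_j(\tau)\bigr)=0 .
\]
Since $P(\alpha,2^s-1)=1$, there is a least $j$ with $P(\alpha,j)\ne0$. The
coefficient of $\tau^j$ on the left is then $P(\alpha,j)$, a contradiction.
\end{proof}

For the converse, consider $0\le j<i<2^s$. Put $d(j,i)=i-j-1$ and
$c(j,i)=i\oplus j\oplus d(j,i)$, where $\oplus$ is bitwise exclusive or. The
bits of $c=c(j,i)$ are the carries in the binary addition $j+d+1=i$, where
$d=d(j,i)$. That is, $c_0=1$ and, with $c_s=0$,
\[
  i_k=j_k+d_k+c_k-2c_{k+1}\qquad\text{for } 0\le k<s .
\]
The exponent of $T_k$ in $T_0\,(T^*)^c$ is exactly $c_k-2c_{k+1}$. Therefore
\begin{equation}\label{eq:carry}
  T^i=T^j\cdot T_0\cdot T^{d(j,i)}\cdot(T^*)^{c(j,i)} .
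\end{equation}

\begin{example}
For $s=3$, $j=3$ and $i=5$, we have $d=1$ and $c=7$. Equation~\eqref{eq:carry}
reads $T_0T_2=T_0T_1\cdot T_0\cdot T_0\cdot(T_1/T_0^2)(T_2/T_1^2)$.
\end{example}

\begin{lemma}\label{lem:complete}
If $\Phi$ is a resolution refutation of $\varphi$ with $2^s$ clauses, then
\[
  P_\Phi=\sum_{j<2^s}e_j(Y)\,[C_j]
  \qquad\text{and}\qquad
  Q_\Phi=\sum_{j\to i}e_j(Y)\,[C_i\setminus C_j]\,Z^{d(j,i)}\,W^{c(j,i)}
\]
form a certificate for $\varphi$.
\end{lemma}

\begin{proof}
Every summand is a product of multilinear polynomials in disjoint sets of
variables, and $P_\Phi(X,2^s-1)=[\emptyset]=1$. By \eqref{eq:carry}, the left
side of \eqref{eq:main} equals
\[
  \sum_{j<2^s}T^j\,[C_j]-\sum_{j\to i}T^i\,[C_i\setminus C_j]\,[C_j].
\]
By \eqref{eq:step}, the second sum is $\sum_{m\le i<2^s}T^i\,[C_i]$.
\end{proof}

\section{A Protocol for Checking Certificates}\label{sec:tests}

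The oracle provides two functions $P\colon\F^{n+s}\to\F$ and
$Q\colon\F^{n+3s}\to\F$. The multilinearity test allows us to treat them as
multilinear polynomials. The zero test then checks Definition~\ref{def:cert}.

\subsection{Multilinearity Test}

Let $f\colon\F^N\to\F$. We write $\dist(f,g)$ for the fraction of points at
which $f$ and $g$ differ, and fix a multilinear polynomial $\hat f$ that
minimizes $\dist(f,\hat f)$. The queries of the zero test are not uniformly
distributed. So, besides checking that $f$ is close to $\hat f$, we have to
check that the two agree at a few \emph{marked} points. One procedure serves
both purposes.

The \emph{walk} from $a\in\F^N$ to $b\in\F^N$ visits the points
$h_k=(b_1,\dots,b_k,a_{k+1},\dots,a_N)$, from $h_0=a$ to $h_N=b$. In step
$k=1,\dots,N$, the verifier determines the affine function
\[
  L_k(U)=(1-U)\,f(b_{<k},0,a_{>k})+U\,f(b_{<k},1,a_{>k})
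\]
and checks that $f(h_{k-1})=L_k(a_k)$ and $f(h_k)=L_k(b_k)$. The walk
\emph{passes} if all checks succeed, as they do when $f$ is multilinear. It
makes $\Oh(N)$ queries, which can be ordered so that each differs from the
previous one in at most one coordinate. It thus takes time $\Oh(N)$.

The \emph{multilinearity test} performs $14$ walks between uniformly random
points, and one walk from each marked point to a uniformly random point. All
choices are independent. The test accepts if all walks pass.

\begin{lemma}\label{lem:walk}
Let $g$ be multilinear and $f(a)\ne g(a)$. The walk from $a$ to a uniformly
random $b$ passes with probability at most $\dist(f,g)+N/q$.
\end{lemma}

\begin{proof}
The event $f(b)\ne g(b)$ has probability $\dist(f,g)$. If instead $f(b)=g(b)$,
then for some $k$ the functions $f$ and $g$ differ at $h_{k-1}$ and agree at
$h_k$. If the walk passes, the affine functions $L_k(U)$ and
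$g(b_{<k},U,a_{>k})$ therefore differ at $a_k$ and agree at $b_k$. Neither
function depends on $b_k$, so for each $k$ this has probability at most $1/q$.
\end{proof}

\begin{lemma}\label{lem:close}
Let $q\ge 8N$. If the walk between two uniformly random points fails with
probability $\rho\le\frac1{16}(1-\frac1q)^N$, then
$\dist(f,\hat f)\le2\rho\le\frac18$.
\end{lemma}

\begin{proof}
We use induction on $N$; the case $N=0$ is trivial. For $u\in\F$, let $\rho_u$
be the failure probability conditioned on $a_N=u$. The $\rho_u$ sum to $q\rho$.
Hence the two smallest of them, say $\rho_u$ and $\rho_v$ with $u\ne v$, are at
most $q\rho/(q-1)\le\frac1{16}(1-\frac1q)^{N-1}$. The first $N-1$ steps of a
walk form a walk for $f(\cdot,a_N)$. By induction, $f(\cdot,u)$ and
$f(\cdot,v)$ are thus within distance $\frac18$ of multilinear polynomials.
Interpolating in the last variable, we write these as $g(\cdot,u)$ and
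$g(\cdot,v)$ for a single multilinear $g$.

Let $b=(b',b_N)$ be uniformly random, and note that $L_N$ depends only on $b'$.
Except with probability $\rho_u+\rho_v+\frac18+\frac18\le\frac38$, we have
\[
  L_N(u)=f(b',u)=g(b',u),\qquad L_N(v)=f(b',v)=g(b',v),\qquad L_N(b_N)=f(b).
\]
Then the affine functions $L_N$ and $g(b',\cdot)$ coincide, and so $f(b)=g(b)$.
This shows $\dist(f,g)\le\frac38$. By Lemma~\ref{lem:walk}, a walk from any
point $a$ with $f(a)\ne g(a)$ now fails with probability at least
$1-\frac38-\frac18=\frac12$. Hence $\rho\ge\frac12\dist(f,g)$.
\end{proof}

\begin{lemma}\label{lem:mltest}
Let $q\ge8N$. If $\dist(f,\hat f)>\frac18$, or if $f$ and $\hat f$ differ at a
marked point, then the multilinearity test accepts with probability at most
$\frac12$.
\end{lemma}

\begin{proof}
If $\dist(f,\hat f)>\frac18$, then Lemma~\ref{lem:close} gives
$\rho>\frac1{16}\cdot\frac78>\frac1{20}$, and $(19/20)^{14}<\frac12$.
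Otherwise, by Lemma~\ref{lem:walk}, the walk from the marked point passes with
probability at most $\frac18+\frac18$.
\end{proof}

\subsection{Zero Test}

The verifier tests \eqref{eq:main} at a random point:
\begin{enumerate}
\item Draw $x\in(\F^\times)^n$, $t\in(\F^\times)^s$ and $r\in\F^s$ uniformly at
  random. Send $x$ and $t$ to the prover.
\item Compute $v=\sum_{j<m}t^j\,[C_j](x)$. Run the sum-check on $v$ and $r$ for
  \[
    A(Y)=\Bigl(\prod_{k<s}(1-Y_k+t_kY_k)\Bigr)\cdot P(x,Y)\cdot
         \bigl(1-t_0\,Q(x,Y,t,t^*)\bigr).
  \]
  Reject if it rejects, and otherwise let $v'$ be its output.
\item Ask the oracle for $P(x,2^s-1)$, $P(x,r)$ and $Q(x,r,t,t^*)$. Accept if
  and only if $P(x,2^s-1)=1$ and $A(r)=v'$.
\end{enumerate}
At $Y=j$, the first factor of $A$ equals $t^j$. So $\sum_jA(j)$ and $v$ are the
two sides of \eqref{eq:main} at $(x,t)$.

\begin{lemma}\label{lem:zerotest}
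Let $P$ and $Q$ be multilinear. If they form a certificate for $\varphi$, then
the zero test with the honest prover always accepts. If $\varphi$ is
satisfiable, then the test accepts with probability at most $(2n+8s)/(q-1)$,
for every prover.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:sumcheck}(a). If $\varphi$ is
satisfiable, then by Lemma~\ref{lem:sound} one of the two equations in
Definition~\ref{def:cert} fails. If $P(X,2^s-1)\ne1$, then Step~3 accepts with
probability at most $n/(q-1)$, by Fact~\ref{fact:sz}.

Suppose that \eqref{eq:main} fails. On both of its sides, the exponent of each
$X_k$ is at most $2$, and the exponent of each $T_k$ lies between $-2$ and $3$.
Multiplying their difference by $\prod_kT_k^2$ thus gives a nonzero polynomial
of total degree at most $2n+5s$. By Fact~\ref{fact:sz}, we have
$v\ne\sum_jA(j)$ except with probability $(2n+5s)/(q-1)$. When
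$v\ne\sum_jA(j)$, the test accepts with probability at most $3s/q$, by
Lemma~\ref{lem:sumcheck}(b).
\end{proof}

\section{\texorpdfstring{\SumCertify}{SumCertify} and Its Linear-Time Prover}
\label{sec:prover}

In \SumCertify, the prover first announces $s\ge1$, and the verifier rejects
unless $s\le 2n$ and $m\le2^s$. The verifier draws the values $x,t,r$ of the
zero test and marks the three points to be queried in Step~3. With fresh
randomness, it applies the multilinearity test to $P$ and to $Q$. It then runs
the zero test, and accepts if all tests accept. The honest oracle provides
$P_\Phi$ and $Q_\Phi$.

\subsection{Evaluating the Certificate}

Prover and oracle both rely on the following computation.

\begin{lemma}\label{lem:tables}
Given $\Phi$, $x\in\F^n$ and $z,w\in\F^s$, the tables of $P_\Phi(x,Y)$ and
$Q_\Phi(x,Y,z,w)$ can be computed in time $\Oh(|\Phi|)$.
\end{lemma}

\begin{proof}
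The first table consists of the products $[C_j](x)$. For the second, list all
$z^d$ and all $w^c$ in time $\Oh(2^s)$, where $2^s=M\le|\Phi|$. Start with a
table of zeros and, for each pair $j\to i$, add
\[
  [C_i\setminus C_j](x)\cdot z^{d(j,i)}\cdot w^{c(j,i)}
\]
to entry $j$. To find $C_i\setminus C_j$, flag the literals of $C_j$ in an
array, scan $C_i$, and clear the flags. As $|C_j|\le|C_i|+1$, the pair costs
time $\Oh(1+|C_i|)$, and each $i$ has at most two antecedents.
\end{proof}

\subsection{Main Theorem}

We assume $|\F|\ge56n$. The multilinearity test used in \cite{CKPE} has a
requirement of the same kind: for distance $\varepsilon$, it needs
$|\F|>16n/\varepsilon$.

\begin{maintheorem}
Let $\varphi$ be a CNF-formula with $n$ variables, and let $|\F|\ge56n$. If
prover and oracle are honest and hold a resolution refutation $\Phi$ of
$\varphi$, then \SumCertify{} always accepts. Moreover:
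\begin{enumerate}
\item[(a)] The multilinearity test does not involve the prover. It takes
  $\Oh(n)$ oracle queries and verifier time $\Oh(n)$. With probability at least
  $\frac12$, it rejects an oracle for which $P$ or $Q$ has distance more than
  $\frac18$ from every multilinear polynomial.
\item[(b)] The zero test takes three oracle queries, prover time $\Oh(|\Phi|)$,
  and verifier time $\Oh(|\varphi|+\log|\Phi|)$. Against multilinear oracles,
  it has soundness parameter $18n/(|\F|-1)$.
\item[(c)] The honest oracle answers any query in time $\Oh(|\Phi|)$.
\item[(d)] Against arbitrary oracles, \SumCertify{} has soundness parameter
  $\frac12+18n/(|\F|-1)<\frac56$.
\end{enumerate}
\end{maintheorem}

\begin{proof}
Normalize $\varphi$ and $\Phi$ as in Section~\ref{sec:steps}. By
Lemma~\ref{lem:complete}, the honest oracle provides a certificate. So all
walks pass, and the zero test accepts by Lemma~\ref{lem:zerotest}.

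(a) Both functions have $N\le n+3s\le7n$ arguments, so $q\ge8N$ and
Lemma~\ref{lem:mltest} applies. The number of walks is constant.

(b) The soundness parameter follows from Lemma~\ref{lem:zerotest} and
$s\le2n$. The verifier lists the $t^j$ with $j<m$ in time $\Oh(m)$, since they
involve only the first $\lceil\log_2m\rceil$ coordinates of $t$. It thus
obtains $v$ in time $\Oh(|\varphi|)$. Its remaining work takes time $\Oh(n+s)$,
where $n\le|\varphi|$ and $s=\Oh(\log|\Phi|)$. The prover obtains the tables of
the three factors of $A$ from the list $(t^j)_{j<2^s}$ and from
Lemma~\ref{lem:tables} with $(z,w)=(t,t^*)$. By Lemma~\ref{lem:sumcheck}(a),
its total time is $\Oh(|\Phi|)$.

(c) To evaluate $P_\Phi(x,y)$ or $Q_\Phi(x,y,z,w)$, compute the corresponding
table of Lemma~\ref{lem:tables} and take its inner product with
$(e_j(y))_{j<2^s}$.

(d) Let $\varphi$ be satisfiable. Fix an oracle and a prover, which we may take
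to be deterministic. This fixes $s$, $P$ and $Q$, and hence $\hat P$ and
$\hat Q$. For every choice of $x,t,r$ such that $(P,Q)$ and $(\hat P,\hat Q)$
differ at a marked point, the multilinearity test accepts with probability at
most $\frac12$, by Lemma~\ref{lem:mltest}. For all other choices, the zero test
runs exactly as it would with the multilinear oracle $(\hat P,\hat Q)$. By (b),
these choices contribute at most $18n/(q-1)\le\frac{18}{55}<\frac13$ to the
probability of acceptance.
\end{proof}

\section{Conclusion}

We have obtained all guarantees of the main theorem of \cite{CKPE} from the
identity \eqref{eq:main}. The prover makes one pass over the refutation and
then takes part in an ordinary sum-check with $\Oh(\log|\Phi|)$ rounds. The
order of the clauses needs no check of its own.

Lemma~\ref{lem:complete} uses the resolution rule only through \eqref{eq:step}.
Certificates therefore arise from every derivation of $1$ from the $[C_j]$ in
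which each line is multilinear and is a combination of earlier lines with
multilinear coefficients. We have not implemented \SumCertify, and leave open
how far it lowers the constant factor in the prover's runtime measured in
\cite{CKPE}.

\end{document}
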